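# A short proof of the leaf closure theorem for the absolute period foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winsor classified the closures of absolute period leaves in a connected stratum of holomorphic 1-forms, outside a proper algebraic subvariety. We give a short proof that uses no earlier result on the dynamics or connectivity of these leaves. Its geometric input is one surface of genus three, made of three cylinders. Two further examples extend the theorem to every stratum component of genus at least three with at least two zeros.

## 1. Introduction

Let $\mathcal C$ be a connected component of a stratum $\mathcal H(\kappa)$ of holomorphic 1-forms of genus $g$. Two forms lie on the same *leaf* if they are joined by a path in $\mathcal C$ with constant absolute periods. Let $\Lambda(\omega)\subset\mathbb C$ be the closure of the group of absolute periods of $\omega$. Up to $\mathrm{GL}_2^+(\mathbb R)$ it is $\mathbb C$, $\mathbb R+i\mathbb Z$ or $\mathbb Z+i\mathbb Z$. Let $\mathcal C_a^\Lambda$ be the set of forms in $\mathcal C$ of area $a$ for which $\Lambda(\omega)$ is contained in $\Lambda$ and meets every component of $\Lambda$.

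**Theorem.** *Let $\mathcal C$ be a component of a stratum of genus $g\ge3$ with at least two zeros. There is an algebraic subvariety $\mathcal V\subsetneq\mathcal C$ of positive codimension with the following property. For every $(X,\omega)\in\mathcal C\setminus\mathcal V$ of area $a$, the closure of the leaf through $(X,\omega)$ is a connected component of $\mathcal C_a^{\Lambda(\omega)}$. Moreover, $\mathcal V$ is $\mathrm{GL}_2^+(\mathbb R)$-invariant and is a union of leaves.*

**Previous results.** Calsamiglia, Deroin and Francaviglia [CDF] classified all leaf closures in the principal stratum, using work of Kapovich [K]. For dense leaves and ergodicity in other strata, see [HW, W1, W2, CW]. Winsor [W3, Theorem 1.1] proved the Theorem under the assumption

$(\ast)$ $\mathcal C$ is a connected stratum, or the nonhyperelliptic component of $\mathcal H(g-1,g-1)$ with $g-1$ odd.

To my knowledge this is the only existing proof. It builds explicit "antler" configurations of saddle connections in each genus and follows them through several families of moves. It then runs a bootstrap whose cases depend on the arithmetic of the periods. Finally, it invokes the density theorems of [W1], which rest on Ratner's theorem and a long inductive proof that generic isoperiodic sets are connected.

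**What is new.** Sections 2–5 give a simpler proof of Winsor's theorem.

- One example in genus three and a compactness argument replace the configurations and their estimates (§3).
- Analytic continuation supplies all further twists (§4).
- One maximality argument replaces the case analysis, and an open-and-closed argument replaces the appeal to [W1] (§5).

Section 6 treats the spin and hyperelliptic components, which [W3] defers to a separate paper.

Two ideas come from [W3]. One is to apply Kronecker's theorem to an abelian group of twists. The other is to use [EMM, F1] to pass from an open set to the complement of a subvariety. Lemma 1 is an infinitesimal counterpart of the orbit classification in [K], and Proposition 4 is in the spirit of [EFW]. No result of [CDF, EFW, K, W1, W2, W3] is used.

## 2. Preliminaries

### Linear algebra

Let $H$ be the first real homology of a closed surface of genus $g$, with lattice $H_{\mathbb Z}$ and intersection form $\langle\,,\rangle$. Let $P$ be the set of $\mathbb R$-linear maps $p:H\to\mathbb C$ of positive area. The group $\mathrm{Sp}(H)$ acts on $P$ by composition on the right, transitively on each level set of the area.

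Identify $\mathfrak{sp}(H)$ with $\mathrm{Sym}^2H$, letting $v^2$ act by $h\mapsto\langle v,h\rangle v$. Then
$$[u^2,v^2]=2\langle u,v\rangle\,uv. \tag{1}$$
For a subspace $J\subset H$, we have $\mathrm{Sym}^2J=\{S\in\mathfrak{sp}(H):S(H)\subset J\}$. The stabilizer of $p\in P$ is $\mathrm{Sp}(\ker p)\cong \mathrm{Sp}(2g-2,\mathbb R)$. Its Lie algebra
$$\mathfrak s(p)=\{S:pS=0\}=\mathrm{Sym}^2(\ker p)$$
is simple.

In a real vector space with a lattice $\Gamma$, let $\operatorname{hull}K$ denote the smallest rational subspace containing a subspace $K$. *Kronecker's theorem* says that $\overline{K+\Gamma}=\operatorname{hull}K+\Gamma$.

**Lemma 1.** *Let $g\geq3$ and $p\in P$, and let $\Lambda_0$ be the identity component of $\overline{p(H_{\mathbb Z})}$. Consider the manifold*
$$M=\{q\in P:\ \operatorname{Area}q=\operatorname{Area}p,\ \ (q-p)(H)\subset\Lambda_0\}.$$
*If a rational Lie subalgebra $\mathfrak h\subset\mathfrak{sp}(H)$ contains $\mathfrak s(p)$, then $q\mathfrak h\supset T_qM$ for every $q\in M$.*

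*Proof.* Put $J=\operatorname{hull}(\ker p)$. Then $J_{\mathbb C}$ is the sum of the $\mathrm{Aut}(\mathbb C)$-conjugates of $(\ker p)_{\mathbb C}$. Let $K,K'$ be two such conjugates. Since $\mathfrak h$ is rational, $\mathfrak h_{\mathbb C}$ contains $u^2$ and $v^2$ for all $u\in K$ and $v\in K'$. By (1), it contains $uv$ whenever $\langle u,v\rangle\ne0$. Such pairs are dense in $K\times K'$, because $\dim K+\dim K'=4g-4>2g$. Hence $\mathfrak h\supset\mathrm{Sym}^2J$.

By Kronecker's theorem $J=p^{-1}(\Lambda_0)$, and this equals $q^{-1}(\Lambda_0)$ for $q\in M$. By transitivity, any vector in $T_qM$ has the form $qS$ with $S\in\mathfrak{sp}(H)$. This vector takes values in $\Lambda_0$, so $S(H)\subset J$ and $S\in\mathfrak h$. ∎

### Marked surfaces

Let $\mathcal T$ be a component of the space of marked forms lying over $\mathcal C$. It is a manifold with period coordinates, and $\mathcal C=\mathcal T/\mathrm{Mod}_{\mathcal T}$, where $\mathrm{Mod}_{\mathcal T}$ is its stabilizer in the mapping class group. The absolute period map $\mathrm{per}:\mathcal T\to P$, $x\mapsto p_x$, is a submersion.

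Write $x\approx y$ if $x$ and $y$ are joined by a path in a fibre of $\mathrm{per}$. Write $x\sim y$ if their images in $\mathcal C$ lie on the same leaf. A *box* is an open subset of $\mathcal T$ that period coordinates identify with a convex set. Points $x,y$ of a box with $p_x=p_y$ satisfy $x\approx y$. Covering a path by boxes gives the usual holonomy property:

**(H)** If $x\approx y$, then $x'\approx y'$ whenever $x',y'$ are close enough to $x,y$ and $p_{x'}=p_{y'}$.

In particular, the closure of a leaf is a union of leaves.

### Quoted results

**(A)** [KZ] For $g\ge3$, a stratum is connected if and only if it has a zero of odd order and is not $\mathcal H(g-1,g-1)$. For $g-1$ odd, $\mathcal H(g-1,g-1)$ has two components. In the hyperelliptic one, the hyperelliptic involution exchanges the zeros.

**(B)** A closed $\mathrm{GL}_2^+(\mathbb R)$-invariant subset of $\mathcal C$ is an algebraic subvariety. In period coordinates it is locally a finite union of complex linear subspaces defined over $\mathbb R$ [EMM, §2; F1, Theorem 1.1]. These subspaces have symplectic images in absolute cohomology [AEM].

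**(C)** The image of $\mathrm{Mod}_{\mathcal T}$ in $\mathrm{Sp}(H)$, called the *monodromy group*, is Zariski dense [F2, Corollary 1.7].

Fact (C) is elementary. Take a surface in $\mathcal C$ consisting of one horizontal cylinder [KZ], with core class $a$. Joining the two copies of each horizontal saddle connection gives cylinders with classes $b_i$. These satisfy $\langle a,b_i\rangle=\pm1$, and together with $a$ they span $H$. The Dehn twists in these cylinders put $a^2$ and the $b_i^2$ in the Lie algebra of the Zariski closure. The brackets $[a^2,b_i^2]$ and $[ab_i,b_j^2]$ then give all $ab_i$ and $b_ib_j$.

## 3. One twist space

For a subspace $\mathfrak u\subset\mathfrak{sp}(H)$ and $q\in P$, put $\mathfrak u(q)=\mathfrak u\cap\mathfrak s(q)$.

**Definition.** Let $\mathfrak u\subset\mathfrak{sp}(H)$ be a rational subspace with $SS'=0$ for all $S,S'\in\mathfrak u$. It is a *twist space at* $x\in\mathcal T$ if there are a box $U\ni x$ and a lattice $\Gamma\subset\mathfrak u$ of rational points such that:

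- **(a)** if $y,y'\in U$ and $p_{y'}\in p_y(1+\Gamma)$, then $y\sim y'$;
- **(b)** $\dim\mathfrak u(p_y)$ is constant for $y\in U$.

Any smaller box also works. By (b) and Cramer's rule, $q\mapsto\mathfrak u(q)$ agrees on $\mathrm{per}(U)$ with a real rational map to a Grassmannian, and this map is regular there.

Twist spaces come from the following configurations. Closed geodesics always avoid the zeros, and horizontal ones are oriented to the right.

**Definition.** A *twisting path* is a path $x_\theta$, $0\le\theta\le1$, in a fibre of $\mathrm{per}$ with two properties.

1. The surfaces $x_\theta$ carry $r\geq1$ horizontal closed geodesics that vary continuously with $\theta$. Their classes form a basis of a subspace $A\subset H$.
2. There are $d_1,\dots,d_{2r}\in A$ with linearly independent squares, such that each $d_i$ is the class of a horizontal closed geodesic on some $x_{\theta_i}$.

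**Lemma 2.** *If $\mathcal T$ contains a twisting path, then there is a twist space $\mathfrak u$ at some $x\in\mathcal T$ with $\mathfrak u(p_x)\ne0$.*

*Proof.* Put $S_i=d_i^2$. Let $\mathfrak u$ and $\Gamma$ be the real and integral spans of the $S_i$. Distinct horizontal closed geodesics are disjoint, so $A$ is isotropic and products in $\mathfrak u$ vanish. Let $p=p_{x_0}$.

*Step 1: the generators.* To *twist* along a horizontal closed geodesic of class $c$, cut along it and reglue with a shift $s\in\mathbb R$. With a suitable sign convention, this adds $s\langle c,\cdot\rangle$ to the periods. Such twists commute and preserve all horizontal closed geodesics. Twisting along the $r$ given geodesics therefore produces a continuous family $x_\theta(t)$, $t\in A$, with periods $p_t=p+\langle t,\cdot\rangle$.

Let $\ell_i=p(d_i)$. For $0\le s\le\ell_i$, twist $x_{\theta_i}(t+(\ell_i-s)d_i)$ by $s$ along its geodesic of class $d_i$. The periods do not depend on $s$. At $s=\ell_i$ the twist is a full turn, so it only changes the marking by a Dehn twist $\tau_i\in\mathrm{Mod}_{\mathcal T}$. This mapping class acts on periods by $q\mapsto q(1+S_i)$. Thus
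$$x_0(t+\ell_id_i)\approx x_{\theta_i}(t+\ell_id_i)\approx\tau_ix_{\theta_i}(t)\approx\tau_ix_0(t).$$
Define a smooth section of $\mathrm{per}$ over the affine space $B=\{p_t:t\in A\}$ by $\sigma(p_t)=x_0(t)$. We have shown that, for all $q\in B$ and all $i$,
$$\sigma(q(1+S_i))\approx\tau_i\,\sigma(q). \tag{2}$$
Since $\mathrm{per}$ is a submersion, $\sigma$ extends to a smooth section near $B$: lift the segments normal to $B$ using any connection. By (H), relation (2) holds on an open neighbourhood $\Omega'$ of $B$.

*Step 2: condition (a).* Let $Q=\{\sum s_iS_i:|s_i|\le1\}$. The set $p(1+Q)\subset B$ is compact, so $p$ has a convex open neighbourhood $\Omega$ with $\Omega(1+Q)\subset\Omega'$. Shrink $\Omega$ so that $\sigma(\Omega)$ lies in a box $U_0$, and put $U=U_0\cap\mathrm{per}^{-1}(\Omega)$. Then $y\approx\sigma(p_y)$ for $y\in U$.

Suppose $q$ and $q(1+S)$ lie in $\Omega$, with $S\in\Gamma$. Rounding the coordinates of $sS$, $0\le s\le1$, gives a path in $\Gamma$ from $0$ to $S$ with steps $\pm S_i$. Each vertex has the form $sS+S'$ with $S'\in Q$. By convexity,
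$$q(1+sS+S')=q(1+sS)(1+S')\in\Omega(1+Q)\subset\Omega'.$$
Applying (2) at each step gives $\sigma(q)\sim\sigma(q(1+S))$. This proves (a).

*Step 3: condition (b) and nonvanishing.* Choose $x\in U$ minimizing $\dim\mathfrak u(p_x)$. Then (b) holds near $x$. Put $q=p_x$. The map
$$\mathfrak u\to\mathrm{Hom}_{\mathbb R}(H/A^\perp,\mathbb C),\qquad S\mapsto qS,$$
is between spaces of real dimension $2r$, and its kernel is $\mathfrak u(q)$. If $q|_A=0$, the map is zero. Otherwise, the derivative of the area at $q$ is nonzero on the target but vanishes on the image. In both cases the map is not onto, so $\mathfrak u(q)\ne0$. ∎

### Two local surgeries

We use two standard surgeries (cf. [KZ, §4]). Each takes place in an arbitrarily small disc about a zero $Z$ of order $m$.

*Splitting a zero.* Let $1\le k<m$. Take $k+1$ segments of length $\varepsilon$ leaving $Z$, each obtained from the previous one by turning $2\pi$ counterclockwise. Cutting along them creates $k+1$ sectors at $Z$. Glue the two sides of each sector to each other. The $k$ sectors of angle $2\pi$ close up to regular points, and the last sector closes up to a zero of order $m-k$. The far endpoints become one zero of order $k$. Rotating the slits about $Z$ gives a path with constant absolute periods.

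*Adding a handle.* Cut along one short segment leaving $Z$. Glue two opposite sides of a square to the sides of the slit, and glue its other two sides to each other. The zero now has order $m+2$.

*Both surgeries turn a twisting path into a twisting path.* Indeed, choose a zero of $x_\theta$ and a horizontal ray at it, continuously in $\theta$. By compactness, the discs of some fixed radius about this zero are embedded and miss the geodesics in the definition. Identify the discs using the rays, and perform the same surgery in each. The geodesics survive, the old homology embeds in the new homology, and all absolute periods remain constant in $\theta$.

### The example

Write $[\,b\mid t\,]$ for a horizontal cylinder of height one whose bottom and top consist of the segments listed in $b$ and $t$, from left to right. Segments with the same label are glued. *Prong $j$* is the upward ray from the left endpoint of segment $j$. To find the next prong counterclockwise, take the predecessor of $j$ on its bottom, then the successor of that segment on its top.

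**Lemma 3.** *Under assumption $(\ast)$, $\mathcal T$ contains a twisting path.*

*Proof.* Let $Y$ be the surface with cylinders
$$C_1=[\,1,2\mid 1,3,5\,],\qquad C_2=[\,3,4\mid 2\,],\qquad C_3=[\,5\mid 4\,],$$
where segment 2 has length two and the others have length one. The prongs form a single cycle $1,2,3,4,5$, so $Y\in\mathcal H(4)$. In this order they point into
$$C_1,\ C_1,\ C_2,\ C_2,\ C_3.$$
The core curves have connected complement, so their classes $a_1,a_2,a_3$ are independent.

Split the zero with $k=1$ and rotate the slits through $10\pi$. This gives a path in a leaf of $\mathcal H(3,1)$ along which the core curves persist. When the two slits point upward into different cylinders $C_i$ and $C_j$, the horizontal circles at height $\varepsilon/2$ in these cylinders join into one closed geodesic of class $a_i+a_j$. The pairs of prongs $(2,3)$, $(4,5)$, $(5,1)$ give all three such sums. The squares of
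$$a_1,\quad a_2,\quad a_3,\quad a_1+a_2,\quad a_2+a_3,\quad a_3+a_1$$
are independent, so this is a twisting path with $r=3$.

Adding handles gives a twisting path in every $\mathcal H(k_1,k_2)$ with $k_1,k_2$ odd and $g\geq3$. Splitting zeros then gives one in every stratum of genus $g\geq3$ with a zero of odd order. By (A), this covers the connected strata.

To reach $\mathcal H(g-1,g-1)$ with $g-1$ odd, we add at least one handle. Make the last handle so small that its zero carries a closed saddle connection shorter than every saddle connection at the other zero. Then no isometry exchanges the zeros, so the path lies in the nonhyperelliptic component. ∎

Sections 4 and 5 prove the Theorem for any component of genus $g\ge3$ that contains a twisting path.

## 4. Many twist spaces

For $x\in\mathcal T$, let $W(x)\subset\mathfrak s(p_x)$ be the sum of the spaces $\mathfrak u(p_x)$ over all twist spaces $\mathfrak u$ at $x$.

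**Proposition 4.** *There is a $\mathrm{GL}_2^+(\mathbb R)$-invariant subvariety $\mathcal V\subset\mathcal C$ of positive codimension, which is a union of leaves, such that $W(x)=\mathfrak s(p_x)$ for every $x$ not lying over $\mathcal V$.*

*Proof.* Let $d$ be the maximum of $\dim W$, and let $\mathcal T^\circ$ be the set where it is attained. By Lemma 2, $d>0$. For $x\in\mathcal T^\circ$, choose finitely many twist spaces with $W(x)=\sum\mathfrak u_i(p_x)$. They remain twist spaces near $x$, and the dimension of their sum cannot drop nearby. By maximality,
$$W(y)=\sum\mathfrak u_i(p_y)\quad\text{for all }y\text{ near }x, \tag{3}$$
and $\mathcal T^\circ$ is open.

The group $\mathrm{GL}_2^+(\mathbb R)$ takes boxes to boxes and leaves to leaves, and its action on $P$ commutes with that of $\mathrm{Sp}(H)$. So $W$ is constant on its orbits. By (H), $W$ is also constant along paths in the fibres of $\mathrm{per}$. A mapping class in $\mathrm{Mod}_{\mathcal T}$ that acts on periods by $q\mapsto q\gamma$ replaces $W$ by $\gamma^{-1}W\gamma$.

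Hence $\mathcal T\setminus\mathcal T^\circ$ is the preimage of a proper closed invariant set $\mathcal V\subset\mathcal C$, which is a union of leaves. By (B), $\mathcal V$ is a subvariety of positive codimension. In particular, $\mathcal T^\circ$ is connected.

By (3), near each point of $\mathcal T^\circ$ we have $W(y)=f(p_y)$, where $f$ is a real rational map to the Grassmannian of $d$-planes in $\mathfrak{sp}(H)$, regular at $p_y$. Rational maps that agree on an open set are equal. By connectedness, a single $f$ therefore works on all of $\mathcal T^\circ$.

Fix $x\in\mathcal T^\circ$ and put $p=p_x$. For every $\gamma$ in the monodromy group,
$$f(p\gamma)=\gamma^{-1}f(p)\gamma.$$
By (C), the same identity holds for every $\gamma\in\mathrm{Sp}(H)$ such that $f$ is regular at $p\gamma$. This includes the stabilizer of $p$. So $W(x)=f(p)$ is a nonzero ideal of the simple Lie algebra $\mathfrak s(p)$, and hence equals $\mathfrak s(p)$. ∎

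## 5. Leaf closures

Fix a leaf $L\subset\mathcal C\setminus\mathcal V$, with area $a$ and period closure $\Lambda$. Let $\Lambda_0$ be the identity component of $\Lambda$. Let $N\subset\mathcal T$ be the preimage of $\mathcal C_a^\Lambda$, and let $F$ be the preimage of $\overline L$.

A point $x$ lies in $N$ exactly when it has area $a$ and $p_x\bmod\Lambda_0$ maps $H_{\mathbb Z}$ onto $\Lambda/\Lambda_0$. Such homomorphisms form a closed discrete subset of $\mathrm{Hom}_{\mathbb R}(H,\mathbb C/\Lambda_0)$. Thus $N$ is a closed submanifold containing $F$. Near $x\in N$ it coincides with $\mathrm{per}^{-1}(M)$, where
$$M=\{q\in P:\ \operatorname{Area}q=a,\ \ (q-p_x)(H)\subset\Lambda_0\}.$$

**Proposition 5.** *The set $F\cap\mathcal T^\circ$ is open in $N$.*

*Proof.* Let $x\in F\cap\mathcal T^\circ$, and choose twist spaces $\mathfrak u_i$ as in (3). Choose a box $U\ni x$ on which all of them satisfy (a) and (b). We may take $\Omega=\mathrm{per}(U)$ to be a ball so small that:

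- $\sum\mathfrak u_i(q)=\mathfrak s(q)$ for all $q\in\Omega$;
- $N\cap U=\mathrm{per}^{-1}(M)\cap U$, and $M\cap\Omega$ is connected.

The set $F\cap U$ is a union of fibres of the open map $\mathrm{per}|_U$. So its image $E\subset M\cap\Omega$ is closed in $\Omega$, and it suffices to prove that $E=M\cap\Omega$.

For $q\in\Omega$, put $R_i(q)=\operatorname{hull}\mathfrak u_i(q)\subset\mathfrak u_i$. We claim that
$$q\in E,\quad S\in R_i(q),\quad q(1+S)\in\Omega\quad\Longrightarrow\quad q(1+S)\in E. \tag{4}$$
Indeed, Kronecker's theorem gives elements $S_n$ of the lattice of $\mathfrak u_i$ that converge to $S$ modulo $\mathfrak u_i(q)$. Then $q(1+S_n)\to q(1+S)$, and by (a) these points eventually lie in $E$.

Let $p\in E$ be the period map of a point of $U$ lying over $L$ itself. Among all $q\in E$ with $R_i(q)\supset R_i(p)$ for every $i$, choose one that maximizes $\sum\dim R_i(q)$. Call its spaces $R_i$, and put
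$$E'=\{q\in E:\ R_i(q)=R_i\text{ for all }i\}.$$

Take $q\in E'$ and $S\in R_j$. Consider $q_t=qe^{tS}=q(1+tS)$ for $t$ in the interval where $q_t\in\Omega$. By (4), $q_t\in E$. The space $\mathfrak u_i(q_t)$ depends rationally on $t$. So a linear form that does not vanish on $\mathfrak u_i(q)$ vanishes on $\mathfrak u_i(q_t)$ for only finitely many $t$. There are countably many linear forms defined over $\mathbb Q$. Hence, for all but countably many $t$, we have $R_i(q_t)\supset R_i$ for every $i$. For these $t$, maximality gives $q_t\in E'$.

It follows that the closure $D$ of $E'$ in $\Omega$ is preserved by the local flow $q\mapsto qe^{tS}$ for every $S\in\bigcup_j R_j$. The vector fields whose local flows preserve a closed set form a Lie algebra, by the product and commutator formulas for flows. So $D$ is preserved by the local flows of the Lie algebra $\mathfrak h$ generated by the $R_j$.

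This algebra is rational and contains $\sum\mathfrak u_i(p)=\mathfrak s(p)$. Since $\overline{p(H_{\mathbb Z})}=\Lambda$, Lemma 1 gives $q\mathfrak h\supset T_qM$ for every $q\in M$. Thus $D$ is open in $M\cap\Omega$. It is also closed and nonempty, so $M\cap\Omega=D\subset E$. ∎

**Proof of the Theorem.** If $\Lambda$ is discrete, each $M$ is a point. The components of the closed set $\mathcal C_a^\Lambda$ are then leaves, and we are done. Otherwise, after applying an element of $\mathrm{GL}_2^+(\mathbb R)$, we may assume that $\Lambda$ is $\mathbb C$ or $\mathbb R+i\mathbb Z$.

We first check that removing the preimage of $\mathcal V$ disconnects no component of $N$. By (B), this preimage is locally a finite union of proper linear subspaces. Since $\mathcal V$ is a union of leaves, each maximal subspace contains the leaf directions. It therefore has the form $\mathrm{per}^{-1}(V\otimes\mathbb C)$, where $V\subsetneq H^*$ is symplectic and so has codimension at least two.

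- If $\Lambda=\mathbb C$, then $M$ is a level set of the area. It is transverse to $V\otimes\mathbb C$, which contains the radial direction.
- If $\Lambda=\mathbb R+i\mathbb Z$, then on $M$ the imaginary part is fixed. The real part ranges over an affine hyperplane of $H^*$ that misses $0$, and this hyperplane is transverse to $V$.

In both cases $N\setminus\mathcal T^\circ$ is locally a finite union of submanifolds of codimension at least two in $N$.

Let $N'$ be a component of $N$ containing a point over $L$. Then $N'\cap\mathcal T^\circ$ is connected and dense in $N'$. Its intersection with $F$ is nonempty and relatively closed, and it is open by Proposition 5. Hence $N'\subset F$.

Since $\mathrm{Mod}_{\mathcal T}$ permutes the components of $N$, the image of $N'$ is a component of $\mathcal C_a^\Lambda$. This component is contained in the connected set $\overline L\subset\mathcal C_a^\Lambda$, so it equals $\overline L$. ∎

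Together with Lemma 3, this completes the proof of [W3, Theorem 1.1].

## 6. The remaining components

It remains to find a twisting path in each component not covered by $(\ast)$. By [KZ], these are:

- the nonhyperelliptic component of $\mathcal H(2,2)$;
- for $g\ge4$ and all zero orders even, two nonhyperelliptic components, distinguished by spin parity;
- the hyperelliptic component of $\mathcal H(g-1,g-1)$.

Suppose a zero is split along consecutive prongs. A horizontal line at height $\varepsilon/2$ that reaches a slit continues from the next slit in cyclic order. The class of the resulting closed geodesic is the sum of the classes of the segments above which it runs.

**The stratum $\mathcal H(2,2)$.** Split the surface $Y$ of Lemma 3 with $k=2$, and rotate the slits. The segments $1,\dots,5$ have classes $a_1-a_2$, $a_2$, $a_2-a_3$, $a_3$, $a_3$. We obtain the following closed geodesics.

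| Prongs slit | Segments followed | Class |
|---|---|---|
| $2,3,4$ | $1,3,2$ | $a_1+a_2-a_3$ |
| $4,5,1$ | $1,2,4,3,5$ | $a_1+a_2+a_3$ |
| $5,1,2$ | $1,5$ | $a_1-a_2+a_3$ |

The squares of these classes and of $a_1,a_2,a_3$ are independent, so we have a twisting path. The surface $Y$ is not hyperelliptic, since one cylinder top consists of three saddle connections and no bottom does. The hyperelliptic locus is closed, so for small $\varepsilon$ the path is nonhyperelliptic.

**Even orders, $g\ge4$.** Starting from $\mathcal H(2,2)$, we reach every such stratum by adding at least one handle and then splitting zeros into zeros of even order. These splittings, and the handle of §3, preserve spin parity. A handle can also be added by first splitting off a simple zero and then gluing the square into the new short saddle connection. This local surgery also raises the order by two, but reverses the parity [KZ, §4]. So both parities occur. In $\mathcal H(g-1,g-1)$, a very small last handle excludes the hyperelliptic component, as in Lemma 3.

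**Hyperelliptic components.** Put $h=g-1\ge2$. Using unit segments, take
$$C_0=[\,h,\dots,1,0\mid 0,h+1,\dots,2h\,],\qquad C_j=[\,h+j\mid j\,]\quad(1\le j\le h).$$
The prongs form a single cycle $0,1,\dots,2h$, and the core classes $a_0,\dots,a_h$ are independent. Segments $j$ and $h+j$ have class $a_j$ for $1\le j\le h$, and segment $0$ has class $a_0-a_1-\dots-a_h$. Split the zero with $k=h$ and rotate the slits.

When the prongs $0,\dots,h$ are slit, the surface consists of one large cylinder and $h+1$ cylinders of circumference one. The latter are attached to the top and bottom of the large cylinder in opposite cyclic orders. Rotating every cylinder by $\pi$ gives an involution with $2(h+2)=2g+2$ fixed points that exchanges the zeros. So the path lies in the hyperelliptic component of $\mathcal H(h,h)$.

Slitting the prongs $i,\dots,i+h$, for $1\le i\le h$, gives a closed geodesic of class
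$$d_i=a_0+a_1+\dots+a_i-a_{i+1}-\dots-a_h.$$
Slitting the prongs $2h,0,\dots,h-1$ gives one of class
$$d'=a_0-a_1-\dots-a_{h-1}+a_h.$$
Suppose $\sum\lambda_id_i^2+\mu\,d'^2$ has no mixed terms. Comparing the coefficients of $a_0a_h$ and $a_1a_h$ gives $\mu=0$. The coefficients of $a_0a_j$ then give $\sum_{i\ge j}\lambda_i=\sum_{i<j}\lambda_i$ for $1\le j\le h$, so all $\lambda_i$ vanish. Thus the $2g$ classes $a_j$, $d_i$, $d'$ have independent squares, and we have a twisting path with $r=g$.

This proves the Theorem for all components. ∎
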